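# Ricci flow with integrable curvature from a one-sided pinching bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study complete manifolds whose curvature operator is PIC1 pinched up to an additive constant. In dimension three this means $\mathrm{Ric}\ge (e\mathcal R-K)g$. No volume bound and no upper curvature bound is assumed. We prove that, apart from small spherical space forms, such a manifold admits a Ricci flow with $|\mathrm{Rm}|\le Dt^{\gamma-1}$ for a uniform time, and we determine the supremum of the possible exponents $\gamma>0$. The initial metric is therefore uniformly bi-Lipschitz to a metric of bounded curvature and satisfies a Hölder estimate. We deduce compactness, fibration and almost flat manifold theorems. In dimension four the results apply to Hamilton's cones $\mathfrak C_{\eta,\mu}$ for every $\eta<1$.

## 1. Introduction and main results

A basic problem in Riemannian geometry is to find out how much regularity a curvature inequality forces on a metric. The Ricci flow is well suited to this problem. A volume non-collapsed metric with a lower PIC1 bound can be evolved for a uniform time with $|\mathrm{Rm}|\le D/t$, see [ST, Ho, BCW, La]. Limits of such metrics are consequently bi-Hölder homeomorphic to manifolds. Cones show that the rate $1/t$ cannot be improved, and the volume assumption is essential in these works.

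Ding, Huang and Peng [DHP] developed this theory for the four-dimensional cones

$$\mathfrak C_{\eta,\mu}=\left\{\mathrm{Rm}\ \middle|\ \begin{aligned}&(B_2+B_3)^2\le\eta(A_1+A_2)(C_1+C_2),\\ &A_2+A_3\le\mu(A_1+A_2),\quad C_2+C_3\le\mu(C_1+C_2)\end{aligned}\right\},$$

where $\mu>1$ and $0\le\eta\le\mu-1$. Here $A_i$, $C_i$ are the eigenvalues and $B_i$ the singular values, in increasing order, of the blocks of $\mathrm{Rm}$ on $\wedge^+\oplus\wedge^-$. They obtain smoothing and bi-Hölder regularity for $\eta\le1$ under non-collapsing, and flatness for $\eta<\frac9{16}$ under maximal volume growth.

The last result is related to Hamilton's pinching conjecture. Let $\mathfrak C_1$ be the cone of weakly PIC1 curvature operators in dimension $n\ge3$. Let $\mathcal R$ denote scalar curvature and $\mathcal I$ the operator of constant curvature one. Put

$$\mathfrak P_\varepsilon=\{S\mid S-\varepsilon\mathcal R(S)\mathcal I\in\mathfrak C_1\},\qquad 0<\varepsilon<\tfrac1{n(n-1)}.$$

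For $n=3$ this is the condition $\mathrm{Ric}\ge2\varepsilon\mathcal Rg$. A complete manifold with $\mathrm{Rm}\in\mathfrak P_\varepsilon$ is flat or compact. This was proved in dimension three in [Lo, DSS1, LT1], and in general by Deruelle, Lee, Schulze, Simon and Topping [DLSST], following [LT2, DSS2].

That statement is a Liouville theorem. We prove the corresponding a priori estimate, with the optimal range of exponents. Set

$$\gamma_0=\gamma_0(n,\varepsilon)=\frac{(n-1)(n-2)\varepsilon}{1-2(n-1)\varepsilon}\in(0,1).$$

**Theorem 1.1.** *For $n\ge3$, $0<\varepsilon<\frac1{n(n-1)}$ and $0<\gamma<\gamma_0$ there exist $T(n,\varepsilon)>0$ and $D(n,\varepsilon,\gamma)>0$ with the following property. Let $(M^n,g_0)$ be complete with*
$$\mathrm{Rm}_{g_0}+\mathcal I\in\mathfrak P_\varepsilon .$$
*Then at least one of the following holds.*

1. *$M$ is diffeomorphic to a spherical space form and $\operatorname{diam}(M,g_0)\le1$.*
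2. *There is a complete Ricci flow $g(t)$, $t\in[0,T]$, with $g(0)=g_0$, $\mathrm{Ric}\ge-2(n-1)g$ and*
$$|\mathrm{Rm}|_{g(t)}\le Dt^{\gamma-1},\qquad e^{-Dt^\gamma}g_0\le g(t)\le e^{Dt^\gamma}g_0 .$$

*The statement is false for every $\gamma>\gamma_0$.*

Small round spheres show that the first alternative is needed. The second is new already for $n=3$. The hypothesis allows arbitrarily large curvature and arbitrary collapse, yet $g_0$ is uniformly close to a metric of bounded curvature. In particular the collapsing theory of Cheeger, Fukaya and Gromov [CFG] applies to these manifolds. We give two more specific applications. For $1<\alpha<2$ we write $C^\alpha$ for $C^{1,\alpha-1}$.

**Corollary 1.2.** *Let $(M_i^n,g_i,p_i)$ be complete with $\mathrm{Rm}_{g_i}+K\mathcal I\in\mathfrak P_\varepsilon$ for a fixed $K\ge0$.*

1. *Suppose $\operatorname{Vol}B_{g_i}(p_i,1)\ge v>0$ and $0<\alpha<2\gamma_0$, $\alpha\ne1$. Then a subsequence converges in the pointed $C^\alpha$ topology to a smooth manifold with a complete $C^\alpha$ Riemannian metric.*
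2. *Suppose $(M_i,g_i)$ converges in the Gromov–Hausdorff sense to a closed smooth Riemannian manifold $X$ of positive dimension. Then for large $i$, $M_i$ is a fibre bundle over $X$ with infranil fibres.*

**Corollary 1.3.** *There exists $\delta(n,\varepsilon)>0$ such that a closed manifold with*
$$\mathrm{Rm}+K\mathcal I\in\mathfrak P_\varepsilon,\qquad K\ge0,\qquad K\operatorname{diam}^2\le\delta$$
*is diffeomorphic to an infranilmanifold or to a spherical space form.*

Corollary 1.3 is a one-sided form of the Gromov–Ruh theorem [Gr, Ru]. Every manifold in its conclusion admits a metric satisfying its hypothesis.

The connection with dimension four is the following. It also settles how $\mathfrak C_{\eta,\mu}$ compares with the PIC1 cone, a point left undecided in [DHP].

**Proposition 1.4.** *If $\eta\le1$, then $\mathfrak C_{\eta,\mu}\subset\mathfrak C_1$. If $\eta<1$, then $\mathfrak C_{\eta,\mu}\subset\mathfrak P_\varepsilon$ with $\varepsilon=\frac{1-\sqrt\eta}{4+8\mu}$.*

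Thus Theorem 1.1 and its corollaries hold under a lower bound with respect to $\mathfrak C_{\eta,\mu}$ for all $\eta<1$. In this range they remove non-collapsing from the smoothing theorem of [DHP] and replace bi-Hölder control of distances by Hölder control of the metric tensor. Theorem 1.1 fails for $\eta=1$, see Section 7. Proposition 1.4 and [DLSST] also give the flatness theorem of [DHP] for all $\eta<1$, with no volume growth assumption.

**Remark 1.5.** The construction of a flow with $|\mathrm{Rm}|\le a/t$ in Sections 3–5 follows Lee and Topping [LT1, LT2]. We give the proofs because we need the additive constant and the closed case. The lifting argument in Lemma 6.1 comes from [DLSST], and it uses the pinching theorem of [DSS1, DSS2] for maximal volume growth. The new step is the passage from $1/t$ to $t^{\gamma-1}$. It rests on a Harnack inequality for the linearized flow (Lemma 6.2), in the spirit of Ni's monotonicity in the Kähler setting [Ni], in which the Bianchi identity and the pinching improve the time exponent.

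We do not treat the endpoint $\gamma=\gamma_0$, nor hypotheses weaker than PIC1 pinching. Ricci pinching alone is insufficient for $n\ge4$, by the examples in [Yi].

Section 2 contains the algebra of the cones. Section 3 treats preservation of the lower bound, and Section 4 the local curvature estimate. The flow is constructed in Section 5. In Section 6 we show that its curvature is integrable and derive the applications. Section 7 proves optimality. Manifolds are connected, and $\Box=\partial_t-\Delta$. Unless stated otherwise, constants depend only on $n$ and $\varepsilon$.

## 2. Pinched curvature cones

We extend curvature operators and the inner product of $\wedge^2\mathbb R^n$ complex bilinearly. The cone $\mathfrak C_1$ consists of those $S$ with $S(\zeta,\bar\zeta)\ge0$ for all simple $\zeta\in\wedge^2\mathbb C^n$ with $\langle\zeta,\zeta\rangle=0$. Requiring this for all simple $\zeta$ defines the weakly PIC2 cone $\mathfrak C_2$.

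Every $S\in\mathfrak C_1$ has $\mathrm{Ric}(S)\ge0$ and $|S|\le C_n\mathcal R(S)$. It follows that $\mathfrak P_\varepsilon\setminus\{0\}\subset\operatorname{int}\mathfrak C_1$, and

$$S\in\mathfrak P_\varepsilon\ \Longrightarrow\ \mathrm{Ric}(S)\ge(n-1)\varepsilon\mathcal R(S)g. \tag{2.1}$$

*Proof of Proposition 1.4.* Let $S\in\mathfrak C_{\eta,\mu}$, $X=A_1+A_2$ and $Y=C_1+C_2$. Since $X\le A_2+A_3\le\mu X$ and $\mu>1$, we have $X\ge0$. Moreover $\frac12\mathcal R=2\operatorname{tr}A\le(1+2\mu)X$. The same holds for $Y$, and $\mathcal R\ge0$.

Write $\zeta=\zeta^++\zeta^-$. Simplicity means $\langle\zeta^+,\zeta^+\rangle=\langle\zeta^-,\zeta^-\rangle$. So if $\zeta$ is simple and null, both parts are null:
$$\zeta^+=s(\xi_1+i\xi_2),\qquad \zeta^-=t(\xi_3+i\xi_4),$$
where $s,t\ge0$ and the two pairs are orthonormal. For $\eta\le1$ we obtain

$$S(\zeta,\bar\zeta)\ge s^2X+t^2Y-2st(B_2+B_3)\ge(1-\sqrt\eta)(s^2X+t^2Y)\ge\frac{1-\sqrt\eta}{4+8\mu}\,\mathcal R\,\mathcal I(\zeta,\bar\zeta),$$

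since $\mathcal I(\zeta,\bar\zeta)=2(s^2+t^2)$. ∎

Under the Ricci flow, $\nabla_t\mathrm{Rm}=\Delta\mathrm{Rm}+2Q(\mathrm{Rm})$, where $Q(S)=S^2+S^\#$. We use three known facts about the ODE $S'=Q(S)$.

**(F1)** For $h\ge0$ let
$$F_h=\{S\mid S(\zeta,\bar\zeta)\ge-h|\langle\zeta,\zeta\rangle|\text{ for all simple }\zeta\}.$$
The sets $F_h$ and $\mathfrak C_1$ are invariant under the ODE [Wi, Theorem 1]; see also [BS, Br1]. Note that $F_0=\mathfrak C_2$ and $F_h\subset\mathfrak C_1$.

**(F2)** For $b>0$ put $a_b=b+\frac{n-2}2b^2$ and
$$\ell_b(S)=S+b\,\mathrm{Ric}(S)\mathbin{\bigcirc\mkern-15mu\wedge}g+\tfrac{2(a_b-b)}n\mathcal R(S)\mathcal I,\qquad D_b(S)=\ell_b^{-1}Q(\ell_bS)-Q(S).$$
Let $\lambda_i$ be the eigenvalues of the traceless Ricci tensor of $S$, and $\bar\lambda=\mathcal R/n$. By Böhm and Wilking [BW, Section 2], $D_b(S)$ has eigenvalues
$$2a_b(\bar\lambda+\lambda_i)(\bar\lambda+\lambda_j)+b^2(\lambda_i^2+\lambda_j^2)+\frac{b^2(2-4b-n(n-2)b^2)}{n(1+2(n-1)a_b)}\sum_k\lambda_k^2,\qquad i<j.$$
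Hence for each small $b$ there is $c_b>0$ such that
$$D_b(S)\ge c_b|S|^2\mathcal I\quad\text{for all }S\in\mathfrak C_1. \tag{2.2}$$

**(F3)** There is a continuous family $\mathfrak D_s$, $0<s<\infty$, of closed convex $O(n)$-invariant cones with the following properties ([BW, BS], [Br2, Chapter 7]).

- $\mathfrak D_s\to\mathbb R_{\ge0}\mathcal I$ as $s\to\infty$.
- Any closed cone contained in $\operatorname{int}\mathfrak C_2\cup\{0\}$ lies in $\mathfrak D_s$ for small $s$.
- At each nonzero $S\in\partial\mathfrak D_s$, $Q(S)$ lies in the interior of the tangent cone.

Since $\ell_b\to\mathrm{id}$ as $b\to0$, we can fix a small $b$ for which $\mathfrak K:=\ell_b(\mathfrak C_1)$ contains $\mathfrak P_\varepsilon$. The formula for $\ell_b$ gives an $\varepsilon_0\in(0,\varepsilon]$ with

$$\mathfrak P_\varepsilon\subset\mathfrak K\subset\mathfrak P_{\varepsilon_0}. \tag{2.3}$$

The next lemma is the algebraic core of the fact that pinched ancient solutions are round (compare [Yo] and [BCW, Section 4]). We state it in a form that is insensitive to collapse.

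**Lemma 2.1.** *Let $\Omega\subset\mathfrak K$ be compact. Suppose that $\xi(Q(S))\ge0$ whenever a linear functional $\xi$ attains its maximum over $\Omega$ at $S$. Then $\Omega\subset\mathbb R_{\ge0}\mathcal I$.*

*Proof.* Choose $b'>0$ so small that (2.2) holds and $\ell_{b'}^{-1}(\mathfrak K)\subset\operatorname{int}\mathfrak C_1\cup\{0\}$. Put $\Omega'=\ell_{b'}^{-1}\Omega$. By compactness of the set of unit simple vectors, there is $C$ with $S\in F_{C|S|}$ for every $S\in\Omega'$. Let $h$ be the least number with $\Omega'\subset F_h$.

Suppose $h>0$, and take $h_j\uparrow h$. There are $S_j\in\Omega'$ and unit simple $\zeta_j$ with
$$S_j(\zeta_j,\bar\zeta_j)<-h_j|\langle\zeta_j,\zeta_j\rangle|.$$
In particular $C|S_j|>h_j$. In the limit we obtain $0\ne S\in\Omega'$ and a unit simple $\zeta$ with $S(\zeta,\bar\zeta)=-h|\langle\zeta,\zeta\rangle|$.

So $S$ minimizes $S'\mapsto S'(\zeta,\bar\zeta)$ over $F_h\supset\Omega'$. The hypothesis gives $(Q(S)+D_{b'}(S))(\zeta,\bar\zeta)\le0$. But $Q(S)(\zeta,\bar\zeta)\ge0$ by (F1), which contradicts (2.2). Thus $h=0$, and
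$$\Omega\subset\ell_{b'}(\mathfrak C_2)\subset\operatorname{int}\mathfrak C_2\cup\{0\}.$$

Now let $s_*=\sup\{s\mid\Omega\subset\mathfrak D_s\}$, which is positive by (F3). Suppose $s_*<\infty$. Then $\Omega\subset\mathfrak D_{s_*}$. For $s_j\downarrow s_*$, let $S_j\in\Omega$ maximize the distance to $\mathfrak D_{s_j}$. Let $\xi_j$ be the unit functional pointing from the nearest point of $\mathfrak D_{s_j}$ to $S_j$. Then $\xi_j\le0$ on $\mathfrak D_{s_j}$, $\xi_j(S_j)>0$, and $S_j$ maximizes $\xi_j$ over $\Omega$. Hence $\xi_j(Q(S_j))\ge0$.

Pass to limits $S_j/|S_j|\to S\in\mathfrak D_{s_*}$ and $\xi_j\to\xi$. Then $\xi\le0$ on $\mathfrak D_{s_*}$, $\xi(S)=0$ and $\xi(Q(S))\ge0$. This contradicts (F3). Therefore $s_*=\infty$. ∎

## 3. Preservation of the lower bound

We recall two results on a possibly incomplete Ricci flow $(N,g(t))$, $t\in[0,T]$, with $|\mathrm{Rm}|\le a/t$.

**Lemma 3.1** (Shrinking balls, [ST, Corollary 3.3]). *There is $\beta(n)\ge1$ such that, if $B_{g(0)}(x,r)\Subset N$, then*
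$$B_{g(t)}(x,r-\beta\sqrt{at})\subset B_{g(0)}(x,r).$$

**Lemma 3.2** ([LTa, Theorem 1.1], rescaled). *Let $\varphi$ and $V$ be continuous on $N\times[0,T]$, with $\varphi\le a/t$, $V\le a/t$ and $\varphi(\cdot,0)\le0$. Suppose $\Box\varphi\le V\varphi$ in the barrier sense wherever $\varphi>0$. There is $L(n,a)\ge1$ such that, if $B_{g(0)}(x,Lr)\Subset N$, then $\varphi(x,t)\le r^{-2}$ for $t\le\min\{T,r^2\}$. In particular, $\varphi\le0$ if $g(0)$ is complete.*

Define
$$l=\inf\{\alpha\ge0\mid\mathrm{Rm}+\alpha\mathcal I\in\mathfrak K\}.$$
Since $\mathcal I\in\operatorname{int}\mathfrak K$, the function $l$ is continuous and $l\le C|\mathrm{Rm}|$.

**Lemma 3.3.** *There exists $T_0\in(0,1]$ such that the following holds. Suppose $T\le T_0$, $|\mathrm{Rm}|\le a/t$ and $l(\cdot,0)\le1$. There is $L(n,\varepsilon,a)\ge1$ such that, if $B_{g(0)}(x,Lr)\Subset N$, then*
$$l(x,t)\le2+r^{-2}\quad\text{for }t\le\min\{T,r^2\}.$$
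*If $g(0)$ is complete, then $l\le2$.*

*Proof.* At a point where $l>0$, put $S=\mathrm{Rm}+l\mathcal I\in\partial\mathfrak K$. Choose a linear functional $\xi$ with $\xi\ge0$ on $\mathfrak K$, $\xi(S)=0$ and $\xi(\mathcal I)=1$. Its norm is uniformly bounded. Writing $S=\ell_bS'$, we have by (F1) and (2.2)
$$\xi(Q(S))=\xi\big(\ell_bQ(S')\big)+\xi\big(\ell_bD_b(S')\big)\ge c|S|^2 .$$

Extend $\xi$ by parallel transport in space and time. Then $-\xi(\mathrm{Rm})$ is a lower barrier for $l$, and at the given point
$$\Box(-\xi(\mathrm{Rm}))=-2\xi(Q(S-l\mathcal I))\le-2c|S|^2+C(l|S|+l^2)\le C_1l^2 .$$

We may take $C_1\ge1$. Set $T_0=1/(2C_1)$ and $\lambda(t)=(1-C_1t)^{-1}\le2$. The function $\varphi=l-\lambda$ satisfies $\Box\varphi\le C_1(l+\lambda)\varphi$ wherever it is positive. Now apply Lemma 3.2, with a larger value of $a$. ∎

## 4. Curvature estimates

We have no injectivity radius bound, so we take limits in local lifts. Suppose flows $g_i(t)$, $t\in[-1,0]$, have $|\mathrm{Rm}|\le4$ on relatively compact balls $B_{g_i(0)}(y_i,2)$. Pull them back by $\exp_{y_i}^{g_i(0)}$ to a fixed small Euclidean ball $\mathbb B$. By Shi's estimates and [Ha2, Section 4], a subsequence converges smoothly on $\mathbb B\times(-1,0]$ to a Ricci flow. We call it a *lifted limit*.

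**Lemma 4.1.** *There exists $A\ge1$ with the following property. Let $(N,g(t))$, $t\in[0,T]$, be a Ricci flow with $l\le r^{-2}$, where $T<r^2/(\beta^2A)$. Suppose $B_{g(t)}(x,r)\Subset N$ for all $t$. Then at least one of the following holds.*

1. *$|\mathrm{Rm}|(x,t)<A/t$ for all $t\in(0,T]$.*
2. *$N$ is diffeomorphic to a spherical space form, and $\operatorname{diam}(N,g(\bar t))\le\sqrt{\bar t}$ for some $\bar t\in(0,T]$.*

*Proof.* Suppose both alternatives fail for a flow on $N_i$ with $A=i$ and radius $r_i$. The point-picking lemma [ST, Lemma 5.1] gives $(x_i,\bar t_i)$ such that
$$q_i:=|\mathrm{Rm}|(x_i,\bar t_i)\ge i/\bar t_i,$$
and $|\mathrm{Rm}|\le4q_i$ on the relatively compact set
$$P_i=B_{g(\bar t_i)}\big(x_i,\tfrac{\beta i}8q_i^{-1/2}\big)\times\big[\bar t_i-\tfrac i8q_i^{-1},\bar t_i\big].$$
Rescale by $q_i$ and translate $\bar t_i$ to $0$, calling the result $g_i(t)$. Since $r_i^2q_i\ge\beta^2i^2$, we have $\sup l\to0$ for these flows.

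Call a sequence $(y_i,t_i)$, defined along a subsequence, *interior* if
$$B_{g_i(t_i)}(y_i,\rho_i)\times[t_i-\rho_i^2,t_i]\subset P_i\quad\text{for some }\rho_i\to\infty.$$
Let $\Omega$ be the set of limits of $\mathrm{Rm}_{g_i}(y_i,t_i)$, in arbitrary orthonormal frames, along interior sequences. Then $\Omega\subset\mathfrak K$, and $\Omega$ is compact by a diagonal argument. Moving an interior sequence by a bounded amount in space, or backwards in time, leaves it interior. Hence the curvature of any lifted limit along an interior sequence takes all its values in $\Omega$.

Suppose a linear functional $\xi$ attains its maximum over $\Omega$ at $S$. Take a lifted limit whose curvature at $(0,0)$ is $S$. Evaluate $\xi(\mathrm{Rm})$ in the frame obtained by parallel transport from $(0,0)$. This function has a maximum at $(0,0)$, so $2\xi(Q(S))=\Box\,\xi(\mathrm{Rm})\ge0$ there. Lemma 2.1 gives $\Omega\subset\mathbb R_{\ge0}\mathcal I$.

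By Schur's lemma, every such lifted limit has $\nabla\mathrm{Rm}=0$. Thus $|\nabla\mathrm{Rm}|_{g_i(0)}\to0$ uniformly on balls of any fixed radius about $x_i$. As $|\mathrm{Rm}|(x_i,0)=1$, on these balls the curvature converges uniformly to a fixed positive multiple of $\mathcal I$.

By Myers' argument, $N_i$ is closed with $\operatorname{diam}(N_i,g_i(0))\le C_n$ for large $i$. It is strictly quarter-pinched, hence a spherical space form [Ha1, BS]. Before rescaling, its diameter at time $\bar t_i$ is at most $C_n\sqrt{\bar t_i/i}$. So the second alternative holds for large $i$, a contradiction. ∎

## 5. Existence of Ricci flow

We use the following form of Hochard's local existence result.

**Lemma 5.1** ([Ho], [LT1, Proposition 4.2]). *There are $\alpha_n\in(0,1]$ and $\Lambda_n\ge1$ such that the following holds. If $(W,h_0)$ is a possibly incomplete manifold with $|\mathrm{Rm}|\le\rho^{-2}$, then there is a Ricci flow $h(t)$ on $W\times[0,\alpha_n\rho^2]$ with $|\mathrm{Rm}|\le\Lambda_n\rho^{-2}$. It satisfies $h(0)=h_0$ on $\{x\mid B_{h_0}(x,\rho)\Subset W\}$.*

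**Proposition 5.2.** *There exist $T\in(0,1]$ and $a\ge1$ such that, under the hypotheses of Theorem 1.1, either alternative 1 of that theorem holds, or there is a complete Ricci flow on $M\times[0,T]$ starting from $g_0$ with*
$$|\mathrm{Rm}|\le a/t,\qquad\mathrm{Rm}+2\mathcal I\in\mathfrak K. \tag{5.1}$$

*Proof.* By (2.3), $l\le1$ initially. Put $a=2\Lambda_nA$, and let $L$ be the constant of Lemma 3.3 for this $a$. We take $T\le T_0$ small in the course of the proof.

*Case 1: $M$ is closed.* Consider the maximal flow from $g_0$. Suppose $\sup_M t|\mathrm{Rm}|$ reaches $A$ at a first time $t'\le T$. Then $l\le2$ on $[0,t']$ by Lemma 3.3. Apply Lemma 4.1 on $[0,t']$ with $r^2=\frac12$. Its first alternative fails at some point, so $M$ is a spherical space form of diameter at most $\sqrt{\bar t}$ at some time $\bar t\le t'$. By Lemma 3.1,
$$\operatorname{diam}(M,g_0)\le2(2+\beta\sqrt A)\sqrt T\le1.$$
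If there is no such $t'$, the flow exists on $[0,T]$ and satisfies (5.1).

*Case 2: $M$ is noncompact.* Fix $p\in M$ and $s\ge1$. Write $U(\rho)=B_{g_0}(p,\rho)$. By Lemma 5.1 there is a flow from $g_0$ on $U(s_0)\times[0,t_0]$ with $|\mathrm{Rm}|\le a/t$, where $s_0=s+1$ and $t_0<T$ is small.

Suppose we have such a flow on $U(s_k)\times[0,t_k]$ with $t_k<T$. Put $r=2\beta\sqrt{At_k}$. For small $T$ we have $r\le\frac12$. Lemma 3.3, applied with radius $2r$, gives
$$l\le2+\tfrac14r^{-2}\le r^{-2}\quad\text{on }N:=U(s_k-3Lr).$$

Let $L'=3+\beta\sqrt a$ and $W=U(s_k-(3L+L')r)$. By Lemma 3.1, $B_{g(t)}(x,r)\Subset N$ for $x\in W$ and $t\le t_k$. Since $N$ is noncompact, Lemma 4.1 gives $|\mathrm{Rm}|\le A/t$ on $W$.

Apply Lemma 5.1 to $(W,g(t_k))$ with $\rho=\sqrt{t_k/A}\le r$, and put
$$s_{k+1}=s_k-(3L+2L')r,\qquad t_{k+1}=(1+\alpha_n/A)t_k\le2t_k.$$
By Lemma 3.1, $B_{g(t_k)}(x,\rho)\Subset W$ for $x\in U(s_{k+1})$. So the flow extends smoothly to $U(s_{k+1})\times[0,t_{k+1}]$. On the new time interval,
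$$|\mathrm{Rm}|\le\Lambda_nA/t_k\le a/t.$$

We stop when $t_k\ge T$. The times $t_k$ grow geometrically, so the total loss of radius is at most $C\sqrt T\le1$. We have therefore obtained a flow on $U(s)\times[0,T]$ with $|\mathrm{Rm}|\le a/t$.

Let $s\to\infty$. Chen's local estimate [Ch, Corollary 3.2] and the modified Shi estimates [CCG, Theorem 14.16] give uniform bounds on compact sets up to $t=0$. Hence a subsequence converges to a smooth flow on $M\times[0,T]$ with $|\mathrm{Rm}|\le a/t$. It is complete by Lemma 3.1, and $l\le2$ by Lemma 3.3. ∎

## 6. Integrability of the curvature and applications

Let $\mathcal F$ be the class of all complete $n$-dimensional Ricci flows on $[0,T]$ satisfying (5.1). For such a flow put
$$v=\mathcal R+2n(n-1)+1,\qquad\Theta(t)=\sup_{0<s\le t}\ s\,\sup_Mv(\cdot,s).$$
Since $\mathrm{Rm}+2\mathcal I\in\mathfrak C_1$, we have
$$\mathrm{Ric}\ge-2(n-1)g,\qquad v\ge1,\qquad|\mathrm{Rm}|\le C_nv. \tag{6.1}$$

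We first show that $\Theta$ is small.

**Lemma 6.1.** *$\Theta(t)\to0$ as $t\to0$, uniformly on $\mathcal F$.*

*Proof.* We begin with a volume bound for lifts. Fix a flow in $\mathcal F$ and a point $x$. Put $\rho=\sqrt{T/a}$. Let $h(t)$ be the pullback of $g(t)$ to the Euclidean ball $\mathbb B_\rho$ by $\exp_x^{g(T)}$. By Rauch comparison, $h(T)$ is uniformly equivalent to the Euclidean metric.

The Ricci lower bound gives $h(t)\ge c\,h(T)$ for all $t\le T$. Hence there is a uniform $\rho_1>0$ with $B_{h(t)}(0,2\rho_1)\Subset\mathbb B_\rho$ for all $t$.

Choose a uniform $t_*\in(0,T]$ with $\beta\sqrt{at_*}\le\rho_1/2$. For $t\le t_*$, Lemma 3.1 applied from time $t$ gives
$$B_{h(t)}(0,\rho_1)\supset B_{h(t_*)}(0,\rho_1/2).$$
The right side contains a Euclidean ball of uniform radius, because the curvature is bounded on $[t_*,T]$. Thus the left side has volume bounded below. By Bishop–Gromov there is a uniform $v_0>0$ with
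$$\operatorname{Vol}B_{h(t)}(0,r)\ge v_0r^n\qquad(r\le\rho_1,\ t\le t_*). \tag{6.2}$$

If the lemma fails, there are flows $g_i\in\mathcal F$, points $x_i$ and times $t_i\to0$ with $t_i|\mathrm{Rm}|(x_i,t_i)\ge\delta>0$. Let $h_i$ be the lifts at $x_i$. The metrics $t_i^{-1}h_i(t_i)$ have bounded curvature, and bounded curvature derivatives by Shi's estimates. By (6.2) and [CGT], their injectivity radii at $0$ are bounded below. Their balls of radius $\rho_1t_i^{-1/2}\to\infty$ about $0$ are relatively compact.

A subsequence therefore converges smoothly to a complete nonflat manifold. It has $\mathrm{Rm}\in\mathfrak K\subset\mathfrak P_{\varepsilon_0}$, and maximal volume growth by (6.2). But a complete PIC1 pinched manifold of maximal volume growth is Euclidean ([DSS1, DSS2], see also [DLSST]). ∎

Since $\Theta$ is small, the flow is governed near $t=0$ by its linearization. For $0<e<1/n$ put
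$$\gamma(e)=\frac{(n-2)e}{1-2e}\in(0,1),$$
so that $\gamma_0=\gamma((n-1)\varepsilon)$.

**Lemma 6.2.** *Let $H$ be a symmetric $2$-tensor on $\mathbb R^n\times(0,1]$, bounded with all derivatives on $\mathbb R^n\times[s,1]$ for each $s>0$. Put $u=\operatorname{tr}H$, and suppose*
$$\partial_tH=\Delta H,\qquad\operatorname{div}H=\tfrac12du,\qquad H_{ij}\ge e\,u\,\delta_{ij}.$$
*Then $t^{1-\gamma(e)}u(x,t)$ is nondecreasing in $t$.*

*Proof.* Fix $x$ and $0<s<t$. Put $\tau=t-s$ and $k(y)=(4\pi\tau)^{-n/2}e^{-|y|^2/4\tau}$. In the integrals below, $u$ and $H$ are evaluated at $(x+y,s)$. We have $u(x,t)=\int uk\,dy$, and hence
$$\partial_tu(x,t)=\int u\,\Delta k\,dy=\int\frac{|y|^2}{4\tau^2}\,uk\,dy-\frac n{2\tau}u(x,t).$$

On the other hand $\Delta u=2\partial_i\partial_jH_{ij}$. Integrating by parts and using the pinching, we find
$$\begin{aligned}\partial_tu(x,t)&=2\int H_{ij}\,\partial_i\partial_jk\,dy=2\int\frac{H(y,y)}{4\tau^2}\,k\,dy-\frac{u(x,t)}\tau\\&\ge2e\Big(\partial_tu(x,t)+\frac n{2\tau}u(x,t)\Big)-\frac{u(x,t)}\tau .\end{aligned}$$
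Thus $(1-2e)\partial_tu+(1-ne)u/\tau\ge0$. Let $s\to0$, and note that $\frac{1-ne}{1-2e}=1-\gamma(e)$. ∎

**Proposition 6.3.** *Let $0<e<1/n$, $0<\gamma<\gamma(e)$ and $\kappa,\sigma>0$. There exists $D(n,\varepsilon,e,\gamma,\kappa,\sigma)$ such that every flow in $\mathcal F$ with*
$$\mathrm{Ric}\ge\big((e-\kappa t^\sigma)\mathcal R-\kappa\big)g \tag{6.3}$$
*satisfies $|\mathrm{Rm}|\le Dt^{\gamma-1}$ on $(0,T]$.*

*Proof.* Put $\Psi(t)=\max\{\Theta(t),t^\gamma\}$. We claim that there is a uniform $t_1>0$ such that
$$\tfrac t2\sup_Mv(\cdot,\tfrac t2)\le2^{-\gamma}\Psi(t)\qquad\text{for }t\le t_1. \tag{6.4}$$

Suppose not. Then there are flows $g_i$ satisfying the hypotheses, times $t_i\to0$ and points $x_i$ with
$$\tfrac{t_i}2v(x_i,\tfrac{t_i}2)>2^{-\gamma}\theta_i,\qquad\theta_i:=\Psi_i(t_i).$$
Lemma 6.1 gives $\theta_i\to0$. Also $t_i/\theta_i\le t_i^{1-\gamma}\to0$.

Let $\tilde g_i(t)=t_i^{-1}g_i(t_it)$ for $t\in(0,1]$. By (6.1) and Shi's estimates,
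$$|\nabla^k\mathrm{Rm}|_{\tilde g_i(t)}\le C_k\,\theta_i\,t^{-1-k/2}\qquad(k\ge0).$$
Pull $\tilde g_i(t)$ back by $\exp_{x_i}^{\tilde g_i(1)}$ to the Euclidean ball of radius $\theta_i^{-1/4}$, which is less than the conjugate radius for large $i$. The pulled back flows converge smoothly on compact subsets of $\mathbb R^n\times(0,1]$ to the Euclidean metric.

A subsequence of the tensors $\theta_i^{-1}\mathrm{Ric}_{\tilde g_i}$ converges smoothly to a tensor $H$ with $|\nabla^kH|\le C_kt^{-1-k/2}$. We check the hypotheses of Lemma 6.2.

- The reaction term in the evolution of $\mathrm{Ric}$ is $O(\theta_i^2)$, so $\partial_tH=\Delta H$.
- The contracted Bianchi identity gives $\operatorname{div}H=\frac12du$, where $u=\operatorname{tr}H$.
- Since $t_i/\theta_i\to0$, (6.3) gives $H_{ij}\ge eu\delta_{ij}$.

The definition of $\theta_i$ and the choice of $x_i$ give $u(0,1)\le1$ and $\frac12u(0,\frac12)\ge2^{-\gamma}$. But Lemma 6.2 implies
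$$\tfrac12u(0,\tfrac12)\le2^{-\gamma(e)}u(0,1)\le 2^{-\gamma(e)}<2^{-\gamma}.$$
This contradiction proves (6.4).

As $\Psi$ is nondecreasing, (6.4) gives $\Psi(t/2)\le2^{-\gamma}\Psi(t)$ for $t\le t_1$. By (5.1), $\Psi$ is uniformly bounded. Iterating, we get $\Psi(t)\le Ct^\gamma$ on $(0,T]$. The proposition follows from (6.1). ∎

*Proof of Theorem 1.1.* We may assume that Proposition 5.2 provides a flow in $\mathcal F$ starting from $g_0$. We apply Proposition 6.3 twice.

By (2.1) and (2.3), the flow satisfies
$$\mathrm{Ric}\ge\big(e_0\mathcal R-2(n-1)\big)g,\qquad e_0=(n-1)\varepsilon_0.$$
This has the form (6.3), since $\mathcal R$ is bounded below. So with $\sigma=\gamma(e_0)/2$ we obtain
$$|\mathrm{Rm}|\le D_1t^{\sigma-1}. \tag{6.5}$$

The passage from $\mathfrak P_\varepsilon$ to the invariant cone $\mathfrak K$ lost the original pinching constant. The integrable bound (6.5) lets us recover it. Put $e=(n-1)\varepsilon$ and
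$$E=\mathrm{Ric}+2n^2g-(e-\kappa t^\sigma)\,v\,g .$$
By (2.1), $\mathrm{Ric}_{g_0}\ge(e\mathcal R-(n-1))g_0$, and so $E\ge0$ at $t=0$. The evolution equations of $\mathrm{Ric}$ and $\mathcal R$, together with (6.1) and (6.5), give
$$(\nabla_t-\Delta)E\ge\big(\kappa\sigma t^{\sigma-1}v-C_n|\mathrm{Rm}|^2\big)g\ge(\kappa\sigma-C_n'D_1)\,t^{\sigma-1}v\,g .$$
Choose $\kappa=C_n'D_1/\sigma$. The largest eigenvalue $\varphi$ of $-E$ then satisfies $\Box\varphi\le0$ in the barrier sense, $\varphi\le C/t$ and $\varphi(\cdot,0)\le0$. Lemma 3.2 gives $E\ge0$.

Thus (6.3) holds with $e=(n-1)\varepsilon$, after enlarging $\kappa$. Proposition 6.3 yields $|\mathrm{Rm}|\le Dt^{\gamma-1}$ for every $\gamma<\gamma_0$. Integrating $\partial_tg=-2\mathrm{Ric}$ gives the comparison of metrics, after enlarging $D$. The last assertion of the theorem is proved in Section 7. ∎

*Proof of Corollary 1.2.* In both parts the diameters are bounded below. In part 1 this follows from volume comparison. After a fixed rescaling we may assume $K\le1$ and $\operatorname{diam}M_i>1$. So each $g_i$ starts a flow $g_i(t)$ as in alternative 2 of Theorem 1.1. By Shi's estimates,
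$$|\nabla^k\mathrm{Rm}|\le C_kt^{\gamma-1-k/2}. \tag{6.6}$$

(1) Choose $\alpha<\alpha'<2\gamma<2\gamma_0$ with $\alpha'\ne1$. The metrics $g_i(T)$ are uniformly equivalent to $g_i$, so they are non-collapsed at $p_i$. By (6.6) and [CGT], a subsequence converges smoothly, after pullback by diffeomorphisms, to a complete manifold. We work in a fixed relatively compact chart of the limit, in which $g_i(T)$ is bounded in every $C^k$.

The metrics $g_i(t)$ are uniformly equivalent to $g_i(T)$. Integrating $\partial_t\Gamma=g^{-1}*\nabla\mathrm{Ric}$ backwards from $T$ and using (6.6), we obtain $|\Gamma|\le Ct^{-1/2}$ and then $|\partial\Gamma|\le Ct^{-1}$. Converting covariant derivatives of $\mathrm{Ric}$ into partial derivatives gives
$$|\partial^k\partial_tg_i|\le Ct^{\gamma-1-k/2},\qquad k=0,1,2.$$
By interpolation, $\|\partial_tg_i\|_{C^{\alpha'}}\le Ct^{\gamma-1-\alpha'/2}$, which is integrable on $(0,T]$. Hence $g_i=g_i(0)$ is bounded in $C^{\alpha'}$ in this chart. The Arzelà–Ascoli theorem gives the convergence. The limit is complete because it is equivalent to the limit of $g_i(T)$.

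(2) On $(0,t]$ we have $|\mathrm{Rm}|(s)\le Dt^\gamma/s$. Lemma 3.1 and the Ricci lower bound give
$$d_{g_i}-\beta\sqrt D\,t^{(1+\gamma)/2}\le d_{g_i(t)}\le e^{2(n-1)t}d_{g_i}.$$
The diameters are bounded, so
$$\limsup_{i\to\infty}d_{GH}\big((M_i,t^{-1}g_i(t)),(X,t^{-1}g_X)\big)\le C(t^{\gamma/2}+t^{1/2}).$$
For small $t$, both rescaled metrics have sectional curvatures in $[-1,1]$, and the second has injectivity radius at least one. Fix $t$ small enough and apply Fukaya's fibration theorem [Fu]. ∎

*Proof of Corollary 1.3.* Rescale so that the diameter is $\sqrt\delta$. Then $K\le1$. If $M$ is not a spherical space form, Theorem 1.1 gives a metric $g(T)$ with $|\mathrm{Rm}|\operatorname{diam}^2\le C\delta$. For small $\delta$, the Gromov–Ruh theorem shows that $M$ is an infranilmanifold. ∎

## 7. Optimality

Suppose that a family of metrics $g_\delta$ with $\mathrm{Ric}\ge0$ and $\operatorname{Vol}B(o,1)\ge c>0$ satisfies alternative 2 of Theorem 1.1, uniformly in $\delta$, for some $\gamma\in(0,1)$. Take $t=r^2$ with $r$ small. Then $g_\delta(t)$ is $e^{Dr^{2\gamma}}$-equivalent to $g_\delta$ and has $|\mathrm{Rm}|\le Dr^{2\gamma-2}$. By [CGT], its injectivity radius at $o$ is at least $c'r^{1-\gamma}>r$. Günther's volume inequality now gives, uniformly in $\delta$,

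$$\operatorname{Vol}B_{g_\delta}(o,r)\ge(1-Cr^{2\gamma})\,\omega_nr^n. \tag{7.1}$$

We violate (7.1) with metrics $dr^2+f(r)^2g_{S^{n-1}}$, where
$$f''=-\tfrac12\psi'(f),\qquad f(0)=0,\qquad f'(0)=1.$$
Here $\psi$ is smooth and even with $\psi(0)=0$. Then $f'^2=1-\psi(f)$, and $f$ is odd about each of its zeros, so the metric is smooth. Its curvature operator has eigenvalues
$$K_1=\frac{\psi'(f)}{2f}\ \text{ on radial planes},\qquad K_2=\frac{\psi(f)}{f^2}\ \text{ on tangential planes}.$$

*The exponent.* Let $\lambda=\gamma_0$ and $\psi(f)=f^2(f^2+\delta^2)^{\lambda-1}$. Since $\psi$ increases to infinity and $\psi(f)\le f^{2\lambda}$, we obtain metrics $g_\delta$ on $S^n$ of diameter at least $2$. We compute
$$\frac{K_1}{K_2}=1-(1-\lambda)\frac{f^2}{f^2+\delta^2}\in[\lambda,1].$$
As $\mathcal R=(n-1)(2K_1+(n-2)K_2)$, it follows that
$$\mathrm{Rm}\ge K_1\mathcal I\ge\frac{\lambda}{(n-1)(2\lambda+n-2)}\,\mathcal R\,\mathcal I=\varepsilon\mathcal R\,\mathcal I .$$
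So $\mathrm{Rm}_{g_\delta}\in\mathfrak P_\varepsilon$, and alternative 1 of Theorem 1.1 does not hold.

As $\delta\to0$, $f$ converges near $r=0$ to the solution of $f_0'=(1-f_0^{2\lambda})^{1/2}$, $f_0(0)=0$. This solution satisfies $r/2\le f_0(r)\le r(1-cr^{2\lambda})$ for small $r$. Hence the $g_\delta$ are uniformly non-collapsed at the pole $o$, and
$$\lim_{\delta\to0}\operatorname{Vol}B_{g_\delta}(o,r)\le(1-c'r^{2\gamma_0})\,\omega_nr^n .$$
This contradicts (7.1) for every $\gamma\in(\gamma_0,1)$, and thereby excludes all $\gamma>\gamma_0$. The proof of Theorem 1.1 is complete. ∎

*The value $\eta=1$.* Let $n=4$ and $\psi(f)=\frac12f^2/(f^2+\delta^2)$. The resulting metrics on $\mathbb R^4$ are complete, with $0<K_1\le K_2$. They have
$$A_i=C_i=\tfrac12(K_1+K_2),\qquad B_i=\tfrac12(K_2-K_1),$$
so their curvature lies in $\mathfrak C_{1,2}$. As $\delta\to0$ they converge to the cone $dr^2+\frac12r^2g_{S^3}$, which violates (7.1) for every $\gamma>0$. The restriction $\eta<1$ is therefore necessary.
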